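\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}[lem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Short curves and the genus of a random surface]{Short curves and the genus of a random surface:\\ an elementary proof of Petri's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glue $2N$ triangles at random. Petri proved that the numbers of short curves of given combinatorial types keep their independent Poisson limits when one conditions on a non-negligible set of genera, or on the maximal genus. We give a short, self-contained proof of both statements that uses neither characters nor the limit law of the genus. For the number of vertices, forcing a short curve to appear has asymptotically the same effect as deleting four triangles, whatever the length of the curve. Curves of large fixed length are plentiful, so the Cauchy--Schwarz inequality shows that this effect is negligible. In maximal genus, an elementary recurrence replaces this last step.
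\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
We use the model of Brooks and Makover \cite{BM}. Take $n=2N$ oriented triangles, whose sides form the cycles of
\[
\sigma=(1\,2\,3)(4\,5\,6)\cdots(3n-2\;\,3n-1\;\,3n).
\]
Glue them into an oriented surface along a uniformly random pairing $\tau$ of the sides. We view $\tau$ as an involution and compose permutations from right to left. The number $V$ of vertices of the surface is the number of cycles of $\sigma\tau$, and the genus is
\[
g=1+(N-V)/2 .
\]
For disconnected surfaces we take this formula as the definition of $g$; see Section~\ref{sec:comp}.

A \emph{traversal} of length $\ell\ge1$ is a sequence $(x_1,y_1,\dots,x_\ell,y_\ell)$, where $x_i\ne y_i$ are sides of one triangle and the $\ell$ triangles are distinct. Its \emph{word} has $i$th letter $L$ if $y_i=\sigma x_i$, and $R$ otherwise. Its \emph{circuit} is the set of pairs $\{y_i,x_{i+1}\}$, with indices modulo $\ell$. A circuit is \emph{present} if all its pairs belong to $\tau$. The present circuits are thus the circuits of the dual cubic graph.

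A circuit of length $\ell$ has $2\ell$ traversals, since any of its $2\ell$ sides can serve as $x_1$. Their words make up one equivalence class $[w]$, the \emph{type} of the circuit. The equivalence is generated by cyclic shifts and by reading a word backwards with $L$ and $R$ exchanged. Let $Z_w$ be the number of present circuits of type $[w]$, and put
\[
\lambda_w=\frac{|[w]|}{2|w|},
\]
where $|w|$ is the length of $w$. Call $w$ \emph{mixed} if it contains both letters. The other words describe curves that turn around a single vertex.

\begin{thm}[Petri {\cite[Theorems A and B]{P}}]
Let $W$ be a finite set of pairwise inequivalent mixed words. In each of the following cases, the conditional law of $(Z_w)_{w\in W}$ converges to that of independent Poisson variables with means $\lambda_w$.
\begin{enumerate}
\item[(A)] We condition on $g\in D_N$, and $N\to\infty$ along any sequence for which the sets $D_N$ satisfy $\liminf\PP(g\in D_N)>0$.
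\item[(B)] We condition on $g=(N+1)/2$, that is, on $V=1$, and $N\to\infty$ through odd values.
\end{enumerate}
\end{thm}

\subsection*{Previous proofs}
Without conditioning, the Poisson limit is due to Bollob\'as \cite{B} for circuits counted by length, and to Petri \cite{P0} for circuits counted by type. Petri and Th\"ale \cite{PT} gave error bounds.

Petri's proof of (A) replaces each prescribed circuit by two polygons, and shows that the resulting permutation is asymptotically uniform on an alternating group. It follows, and also uses, the work of Gamburd \cite{G}. Its tools include the Diaconis--Shahshahani lemma, the characters of the symmetric and alternating groups, and the Fomin--Lulov bound. Chmutov and Pittel \cite{CP} and Teyssier and Th\'evenin \cite{TT} extended the character method to general polygons, but they exclude $1$-gons, which are needed here.

Budzinski, Curien and Petri \cite[Theorem~3]{BCP} showed by a peeling exploration that, for random gluings with few $1$-gons and $2$-gons, $V$ is close in total variation to a Poisson variable conditioned on its parity. Their theorem can replace the character estimates in Petri's argument. This is the simplest earlier route to (A) that I know, and it still requires the asymptotic law of $V$ for a family of models. For (B), the only earlier proof I know is Petri's, which evaluates a sum of hook characters.

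\subsection*{What is new}
The contribution of this paper is the proof. Both (A) and (B) come from one formula, Proposition~\ref{prp:main}, which reduces them to comparing $n$ triangles with $n-4$ triangles. For (A), the comparison follows from \emph{the same formula} by Cauchy--Schwarz, so no prior information about the law of $V$ is needed. For (B), it follows from a classical recurrence, which we prove in full. The argument also removes two hypotheses that \cite{P} makes in (A): $N$ need not be even, and the words need not be mixed (Section~\ref{sec:comp}).

Several ingredients are borrowed, and all of them are proved below. Lemma~\ref{lem:glue} is the usual step of a peeling exploration, as in \cite{BCP}. Replacing a circuit by two polygons is Petri's idea \cite[Section~4]{P}. The way we count lists of circuits goes back to \cite{B}. Lemma~\ref{lem:one} is a consequence of the Walsh--Lehman count of one-vertex triangulations \cite{WL}, and its proof is a condensed form of Chapuy's \cite{C}.

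The only result we quote is the method of moments \cite[Theorem~6.10]{JLR}. Write $(z)_m=z(z-1)\cdots(z-m+1)$. If a sequence of random vectors $(Z_w)_{w\in W}$ of non-negative integers satisfies $\EE\prod_w(Z_w)_{m_w}\to\prod_w\lambda_w^{m_w}$ for all integers $m_w\ge0$, then it converges in law to independent Poisson variables with means $\lambda_w$.

\section{A circuit costs four triangles}

A \emph{collection} is a finite family of oriented polygons with an even total number of sides. Polygons with $0$, $1$ or $2$ sides are allowed. We write a polygon as the cyclic list of its sides, and let $\rho$ be the permutation with these cycles. For a pairing $\tau$ of the sides, put
\[
V=(\text{number of cycles of }\rho\tau)+(\text{number of $0$-gons}).
\]
To \emph{glue} two sides $x\neq y$ is to make whichever of the following replacements applies:
\begin{equation}\label{eq:rule}
(x\,A),\ (y\,B)\ \longrightarrow\ (A\,B),
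\qquad\qquad
(x\,A\,y\,B)\ \longrightarrow\ (A),\ (B).
\end{equation}
Here $A$ and $B$ are lists of sides, possibly empty.

\begin{lem}\label{lem:glue}
If $\tau$ pairs $x$ with $y$, then gluing $x$ to $y$ and deleting this pair from $\tau$ does not change $V$.
\end{lem}

\begin{proof}
Write $\tau=(x\,y)\tau'$ and $\pi=\rho\,(x\,y)$, so that $\rho\tau=\pi\tau'$. In the two cases of \eqref{eq:rule}, the cycles of $\pi$ through $x$ and $y$ are $(x\,B\,y\,A)$ and $(y\,A)(x\,B)$, respectively. So the permutation $\rho'$ of the new collection is obtained by erasing $x$ and $y$ from the cycles of $\pi$. Since $\tau'$ fixes $x$ and $y$, erasing them from the cycles of $\pi\tau'$ gives $\rho'\tau'$. The cycles that disappear are the cycles of $\pi$ contained in $\{x,y\}$, and these correspond to the new $0$-gons.
\end{proof}

From now on $\tau$ is uniform. Given some of its pairs, the rest of $\tau$ is again uniform. So, for the law of $V$, \emph{conditioning on some pairs is the same as gluing them}.

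For $D\subset\ZZ$ and even $n$, define
\begin{align*}
p_n(D)&=\PP(V\in D)\ \text{ for the collection of $n$ triangles},\\
\eta_n(D)&=\sup\PP(V\in D)\ \text{ over all collections with at least $n$ sides}.
\end{align*}
For (A) we shall only use $\eta_n(D)\le1$. All $O(\cdot)$ terms refer to $n\to\infty$ and are uniform in $D$.

The next lemma says that an $a$-gon is worth $a-2$ triangles, even when $a$ is $1$ or $2$.

\begin{lem}\label{lem:trade}
Fix integers $M$ and $a_1,\dots,a_j\ge1$ with $M+\sum a_i$ even. For the collection made of $n-M$ triangles and $j$ special polygons with $a_1,\dots,a_j$ sides,
\[
\PP(V\in D)=p_{n-M+\sum(a_i-2)}(D)+O\bigl(\eta_n(D)/n\bigr).
\]
\end{lem}

\begin{proof}
Reveal the partner of one side of a special $a$-gon. With probability $1-O(1/n)$ it lies in an ordinary triangle, and gluing merges that triangle and the $a$-gon into an $(a+1)$-gon. Whatever the partner is, the conditional probability of $V\in D$ lies in $[0,\eta_n(D)]$. Hence trading a special $a$-gon and an ordinary triangle for a special $(a+1)$-gon changes $\PP(V\in D)$ by $O(\eta_n(D)/n)$.

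A bounded number of such trades, made forwards or backwards, turns every special polygon into a triangle. Trades preserve the sum of $(\text{number of sides}-2)$ over all polygons, so we end with $n-M+\sum(a_i-2)$ triangles.
\end{proof}

\begin{prp}\label{prp:main}
Fix a finite set $W$ of pairwise inequivalent mixed words and integers $m_w\ge0$. Put
\[
X=\prod_{w\in W}(Z_w)_{m_w},\qquad \mu=\prod_{w\in W}\lambda_w^{m_w},\qquad m=\sum_{w\in W}m_w .
\]
Then, for the random gluing of $n$ triangles,
\begin{equation}\label{eq:main}
\EE\bigl[X\,\mathbf 1_{V\in D}\bigr]=\mu\,p_{n-4m}(D)+O\bigl(\eta_n(D)/n\bigr).
\end{equation}
\end{prp}

\begin{proof}
The variable $X$ counts ordered lists of $m$ distinct present circuits with prescribed types, the type $[w]$ being prescribed $m_w$ times. So the left side of \eqref{eq:main} is the sum, over all lists of distinct circuits of these types, of
\[
\PP(\text{the list is present})\cdot\PP(V\in D\mid\text{the list is present}).
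\]
We omit lists that can never be present. Let $M=\sum m_w|w|$. Any $e$ given disjoint pairs belong to $\tau$ with probability $\prod_{i=1}^e(3n-2i+1)^{-1}$.

\emph{Lists in which two circuits share a triangle.} The union of the circuits is a graph with $v\le M$ nodes (triangles) and $e$ edges (pairs), in which all degrees are at least $2$. Some degree is $3$, because distinct circuits of a $2$-regular graph are disjoint. Thus $e\ge v+1$. For each $v$ there are $O(n^v)$ such lists, each present with probability $O(n^{-v-1})$. By Lemma~\ref{lem:glue}, the conditional probability of $V\in D$ is at most $\eta_n(D)$. These lists therefore contribute $O(\eta_n(D)/n)$.

\emph{Lists of disjoint circuits.} On $t$ triangles there are $3^\ell(t)_\ell$ traversals with a given word $w$ of length $\ell$, and hence $\lambda_w3^\ell(t)_\ell$ circuits of type $[w]$. So there are $\mu\,3^M(n)_M$ disjoint lists, and their probabilities of being present add up to $\mu+O(1/n)$.

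Fix such a list and glue its pairs. In a traversal of one of its circuits, the $i$th triangle is $(x_i\,y_i\,z_i)$ if the $i$th letter is $L$, and $(x_i\,z_i\,y_i)$ if it is $R$. By \eqref{eq:rule}, gluing $y$ to $x'$ has the effect
\[
(x\,A\,y\,B),\ (x'\,A'\,y'\,B')\ \longrightarrow\ (x\,A\,A'\,y'\,B'\,B).
\]
The first $\ell-1$ pairs of the circuit therefore produce a polygon $(x_1\,A\,y_\ell\,B)$, where $A$ has one side for each $R$ and $B$ has one side for each $L$. The last pair splits it into $(A)$ and $(B)$. Both are non-empty because the word is mixed.

The whole list thus leaves $n-M$ triangles and $2m$ non-empty polygons with $M$ sides in total. Lemma~\ref{lem:trade} applies with $\sum(a_i-2)=M-4m$, and gives
\[
\PP(V\in D\mid\text{the list is present})=p_{n-4m}(D)+O\bigl(\eta_n(D)/n\bigr).
\]
Summing over the lists proves \eqref{eq:main}, since $p_{n-4m}(D)\le\eta_n(D)$ for large $n$.
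\end{proof}

\section{Proof of (A)}

The factor $p_{n-4m}(D)$ in \eqref{eq:main} does not depend on the words. We can therefore identify it by using long words, for which the circuit count is concentrated.

\begin{lem}\label{lem:stable}
We have $\sup_D|p_{n-4}(D)-p_n(D)|\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Fix $\ell\ge2$. Summing over all mixed types of length $\ell$, let
\[
Y=\sum Z_w,\qquad \Lambda=\sum\lambda_w=\frac{2^\ell-2}{2\ell}.
\]
Formula \eqref{eq:main} with $D=\ZZ$ and $m=1,2$ gives $\EE Y\to\Lambda$ and $\EE[Y(Y-1)]\to\Lambda^2$. Hence $\EE[(Y-\Lambda)^2]\to\Lambda$. For arbitrary $D$, formula \eqref{eq:main} with $m=1$ gives
\[
\Lambda\bigl(p_{n-4}(D)-p_n(D)\bigr)=\EE\bigl[(Y-\Lambda)\mathbf 1_{V\in D}\bigr]+O(1/n).
\]
By Cauchy--Schwarz, the last expectation is at most $\EE[(Y-\Lambda)^2]^{1/2}$ in absolute value. Therefore
\[
\limsup_{n\to\infty}\ \sup_D|p_{n-4}(D)-p_n(D)|\le\Lambda^{-1/2}.
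\]
Now let $\ell\to\infty$.
\end{proof}

The event $g\in D_N$ is the event $V\in D$, where $D=\{N+2-2k:k\in D_N\}$. By assumption, $p_n(D)$ stays bounded away from $0$. By \eqref{eq:main} and $m$ applications of Lemma~\ref{lem:stable},
\[
\EE[X\mid g\in D_N]=\mu\,\frac{p_{n-4m}(D)}{p_n(D)}+O(1/n)\longrightarrow\mu .
\]
The method of moments gives (A). \qed

\section{Proof of (B)}

Now $n\equiv2\pmod4$. Write $u_n=p_n(\{1\})$. We need two estimates.

\begin{lem}\label{lem:eta}
We have $\eta_n(\{1\})\to0$.
\end{lem}

\begin{proof}
Let $b_s$ be the supremum of $\PP(V=1)$ over collections with $2s$ sides, and take such a collection with $s\ge2$. If $\rho$ is the identity, then $V\ge s\ge2$. Otherwise, reveal the partner of a side $x$ with $\rho x\ne x$. With probability $1/(2s-1)$ it is $\rho x$. In that case gluing creates a $0$-gon while other sides remain, so $V\ge2$. Hence $b_s\le\bigl(1-\frac1{2s-1}\bigr)b_{s-1}$, and so $b_s\to0$.
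\end{proof}

\begin{lem}\label{lem:one}
The sequence $nu_n$, for $n\equiv2\pmod 4$, has a finite positive limit.
\end{lem}

\begin{proof}
Let $T(t,j)$ be the number of pairings with $V=1$ for the collection of $t$ triangles and $j$ one-sided polygons. Let $n\ge6$.

\emph{Step 1: count reversed triangles.} Consider a pairing for $n$ triangles such that $\phi=\sigma\tau$ is a single cycle, of length $h=3n$. For $x\ne y$, let $d(x,y)\in\{1,\dots,h-1\}$ be the number of steps of $\phi$ from $x$ to $y$. Since $\sigma x=\phi(\tau x)$, we have $d(x,\sigma x)=d(x,\tau x)+1$. Also $d(x,\tau x)+d(\tau x,x)=h$. Hence
\[
\sum_x d(x,\sigma x)=h\,(h/2+1).
\]
A triangle $(a\,b\,c)$ contributes $h$ to this sum if $\phi$ visits its sides in the cyclic order $a,b,c$. Otherwise it contributes $2h$, and we call it \emph{reversed}. So exactly $h/2+1-n=(n+2)/2$ triangles are reversed. By symmetry, the number of pairings for which $V=1$ and $(1\,2\,3)$ is reversed is $\frac{n+2}{2n}\,T(n,0)$.

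\emph{Step 2: split a reversed triangle.} Replace the triangle $(1\,2\,3)$ by the $1$-gons $(1),(2),(3)$, keeping $\tau$. This replaces $\phi$ by $\phi'=(1\,3\,2)\phi$, and for any lists $A,B,C$,
\[
\phi=(1\,A\,3\,B\,2\,C)\iff\phi'=(1\,A\,2\,C\,3\,B).
\]
So the pairings just counted are those for which $\phi'$ is a single cycle visiting $1,2,3$ in this cyclic order. Exchanging the labels $2$ and $3$ shows that there are $\frac12T(n-1,3)$ of them. Therefore
\begin{equation}\label{eq:split}
T(n,0)=\frac n{n+2}\,T(n-1,3).
\end{equation}

\emph{Step 3: remove the $1$-gons.} If $t,j\ge1$ and $3t+j\ge6$ is even, then
\begin{equation}\label{eq:leaf}
T(t,j)=3t\,(3t+j-4)\,T(t-1,j-1).
\end{equation}
Indeed, $V=1$ forbids creating a $0$-gon while sides remain. So a given $1$-gon must be glued to one of the $3t$ sides of the triangles, which produces a $2$-gon. A given side of this $2$-gon must then be glued to one of the $3t+j-4$ sides of the other polygons. By \eqref{eq:rule}, this removes the $2$-gon and leaves all other sizes unchanged.

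Now apply \eqref{eq:leaf} three times to the right side of \eqref{eq:split}. Since $u_n=T(n,0)/(1\cdot3\cdots(3n-1))$, we obtain
\[
u_n=\frac n{n+2}\cdot\frac{(3n-4)(3n-6)(3n-8)(3n-12)}{(3n-1)(3n-5)(3n-7)(3n-11)}\;u_{n-4}
=\Bigl(1-\frac4n+O(n^{-2})\Bigr)u_{n-4}.
\]
The pairing $(1\,4)(2\,5)(3\,6)$ shows that $u_2>0$, so every $u_n$ is positive. The ratios $nu_n/((n-4)u_{n-4})$ are thus positive and equal to $1+O(n^{-2})$. Their product converges to a finite positive limit.
\end{proof}

By \eqref{eq:main} with $D=\{1\}$ and Lemmas~\ref{lem:eta} and~\ref{lem:one},
\[
\EE[X\mid V=1]=\mu\,\frac{u_{n-4m}}{u_n}+O\Bigl(\frac{\eta_n(\{1\})}{nu_n}\Bigr)\longrightarrow\mu .
\]
The method of moments gives (B). \qed

\section{Two complements}\label{sec:comp}

\subsection*{Part (A) holds for all words}
Gluing a circuit of type $[L^\ell]$ produces an $\ell$-gon and a $0$-gon, and the $0$-gon adds $1$ to $V$. Suppose that the lists counted by $X$ consist of $m$ mixed and $k$ unmixed circuits. The proof of Proposition~\ref{prp:main} then gives
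\[
\EE\bigl[X\,\mathbf 1_{V\in D}\bigr]=\mu\,p_{n-4m-2k}(D-k)+O(1/n),
\]
where $D-k=\{v-k:v\in D\}$. Repeat the proof of Lemma~\ref{lem:stable} with $Y=\sum_{i\le\ell}Z_{L^i}$ and $\Lambda=\sum_{i\le\ell}1/i$. Since $\Lambda\to\infty$ as $\ell\to\infty$, it shows that
\[
\sup_D|p_{n-2}(D-1)-p_n(D)|\to0 .
\]
With Lemma~\ref{lem:stable}, this gives $p_{n-4m-2k}(D-k)=p_n(D)+o(1)$ uniformly in $D$, and (A) follows as before. In (B) the restriction to mixed words is necessary. If $V=1$, no circuit of type $[L^\ell]$ is present, since gluing it would create a $0$-gon while sides remain.

\subsection*{Disconnected surfaces}
The condition $V=1$, which is the one used in \cite{P} for (B), forces the surface to be connected. In (A), the convention for the genus of a disconnected surface is irrelevant. Indeed, a disconnected surface has a set of $2j$ triangles, with $0<j<N$, glued only among themselves. The probability of this is at most
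\[
\sum_{j=1}^{N-1}\binom{2N}{2j}\binom{3N}{3j}\Big/\binom{6N}{6j}\ \le\ \sum_{j=1}^{N-1}\binom Nj^{-1}=O(1/N),
\]
because $\binom{6N}{6j}\ge\binom{3N}{3j}\binom{2N}{2j}\binom Nj$.

\end{document}
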